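\documentclass[reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\renewcommand{\d}{\mathop{}\!\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Wedge}{\Lambda}
\newcommand{\spn}[1]{\langle#1\rangle}
\newcommand{\half}{\tfrac12}
\newcommand{\dom}{\Sigma}
\newcommand{\K}{Koenigs}
\newcommand{\KM}{Koenigs--Moutard}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Applicable line congruences via a linear system]{Applicable
  line congruences and $\Omega$-nets\\via a linear system}
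\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 53A70}

\begin{document}

\begin{abstract}
  We use a single linear system to give a short proof of the theorem
  of Burstall--Cho--Hertrich-Jeromin--Pember--Rossman that a regular
  discrete line congruence is applicable if and only if it is spanned
  by a \KM\ pair or, equivalently, by \K\ dual sections.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}

Demoulin's $\Omega$-surfaces \cite{Dem} can be described in two ways.
They are the envelopes of isothermic sphere congruences, and they are
the generic applicable surfaces of Lie sphere geometry. The second
property is expressed by a closed $1$-form with values in a Lie algebra
\cite{MN,Pem}.

Both descriptions have been discretised.
Burstall--Hertrich-Jeromin--Rossman \cite{BHR} built on the \K\ nets of
Bobenko--Suris \cite{BS} to define an $\Omega$-net as a discrete
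Legendre map spanned by \K\ dual sections.
Burstall--Cho--Hertrich-Jeromin--Pember--Rossman \cite{BCHPR} called a
discrete line congruence $f$ in $\P(V)$ \emph{applicable} when it
carries a suitable closed $\Wedge^2V$-valued $1$-form $\eta$. Their
main result \cite[Theorems~3.23 and~3.27]{BCHPR} is that, for regular
$f$, applicability is equivalent to being spanned by any of the
following: a \KM\ pair of \K\ nets, a Moutard pair of sections, or a
\K\ dual pair of sections. This underlies their duality and
transformation theory of $\Omega$-nets. See \cite{CPR} for a recent
application.

The difficulty is to produce nets from $\eta$. The only proof known to
us is that of \cite{BCHPR}, which goes as follows. The vertices are
coloured black and white and two bundles of projective lines are built,
whose fibres depend on the colour. An incidence construction gives each
bundle a connection, and flatness is proved by contradiction, using the
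Pl\"ucker relation and continuity. Parallel sections of the two bundles
are interleaved to give \K\ nets, and these are lifted to Moutard
sections. A further integration then rescales the Moutard sections to
\K\ dual ones. Its compatibility condition is imported from the
three-dimensional theory of the Moutard equation
\cite[Theorem~2.34]{BS}.

\subsection{Manifesto}

We shall prove the same theorem by solving the linear equation
\begin{equation*}
  \d v=\eta\alpha
\end{equation*}
for a section $v$ of $f$ and a section $\alpha$ of the dual bundle
$f^*$. The proof rests on two observations:
\begin{itemize}
\item On one quadrilateral, each \emph{constant} covector $\alpha$
  gives a solution. These solutions fill out the fibres, so the system
  is integrable.
\item Given two generic solutions $(v,\alpha)$, $(w,\beta)$ with
  $\alpha(v)=\beta(w)=0$, the frame of $f$ dual to $\alpha,\beta$ is
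  already a \K\ dual pair.
\end{itemize}
Thus the \K\ dual sections, which are reached last in \cite{BCHPR},
come straight from one integration, and the \KM\ pair is read off from
them. We need no colouring, Pl\"ucker relation or Moutard cube, and no
result is quoted in the proof.

Several ingredients are borrowed. With $\alpha$ globally constant,
$\d v=\eta\alpha$ produces the dual of a \K\ net in
\cite[Proposition~3.4]{BCHPR}, and it is one of the equations for a
linear conserved quantity \cite{BHRS}, \cite[Lemma~7.10]{BCHPR}. In
\cite[\S2]{BHR}, the \K\ dual sections of a linear Weingarten net
appear as the frame dual to two constant covectors. What is new here is
to ask only that the covectors be constant on each quadrilateral. They
then exist for every applicable congruence.

\subsection{Road map}

Section~\ref{sec:prelim} collects definitions, all taken from
\cite{BCHPR}. The new argument occupies Section~\ref{sec:linear}. In
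Section~\ref{sec:KM}, we supply the easier implications, which largely
follow \cite{BCHPR}, and assemble the main result,
Theorem~\ref{th:main}. Section~\ref{sec:omega} specialises it to
$\Omega$-nets.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $V$ is a real vector space and $\dom\subset\Z^N$ has at
least one edge. We write $ji$ for the edge from $i$ to $j$ and
$i,j,k,\ell$ for the vertices of a quadrilateral in cyclic order.

\subsection{Forms and connections}

A $1$-form $\eta$ is a function on oriented edges with
$\eta_{ij}=-\eta_{ji}$. It is \emph{closed} if
$\eta_{kj}+\eta_{ji}=\eta_{k\ell}+\eta_{\ell i}$ on all quadrilaterals.
For $x,y:\dom\to V$, put
\begin{equation*}
  \d x_{ji}=x_j-x_i,\qquad
  (\d x\curlywedge y)_{ji}=\d x_{ji}\wedge\half(y_i+y_j).
\end{equation*}
Expanding, we have
\begin{equation}\label{eq:leibniz}
  (\d x\curlywedge x)_{ji}=x_j\wedge x_i,\qquad
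  \d(x\wedge y)=\d x\curlywedge y-\d y\curlywedge x.
\end{equation}
The sum of $\d x\curlywedge y$ around a quadrilateral is $-2A(x,y)$,
where
\begin{equation*}
  A(x,y)=\tfrac14\bigl((x_i-x_k)\wedge(y_j-y_\ell)
  +(y_i-y_k)\wedge(x_j-x_\ell)\bigr)
\end{equation*}
is the \emph{mixed area}. So $\d x\curlywedge y$ is closed if and only
if $A(x,y)=0$.

A \emph{connection} on a bundle $X$ over $\dom$ consists of bijections
$\Gamma_{ji}:X_i\to X_j$ with $\Gamma_{ij}=\Gamma_{ji}^{-1}$. It is
\emph{flat} if $\Gamma_{kj}\Gamma_{ji}=\Gamma_{k\ell}\Gamma_{\ell i}$
on all quadrilaterals.

As in \cite[\S2.3]{BCHPR}, we take $\dom$ to be \emph{simply
connected}: it is connected, and any two paths with the same ends are
related by moves that insert or delete a retraced edge or push the path
across a quadrilateral. These moves do not change transport by a flat
connection, which therefore has a unique parallel section through each
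point of a fibre. The same is true over
$\{0,1\}\times\dom\subset\Z^{N+1}$: solve on $\{0\}\times\dom$ and
transport along the \emph{vertical} edges $\{0,1\}\times\{i\}$. We
write $x^+\sqcup x^-$ for the map on $\{0,1\}\times\dom$ whose two
layers are $x^+$ and $x^-$.

\subsection{Nets}

A net $s:\dom\to\P(V)$ is \emph{regular} if it takes distinct values at
the ends of each edge and each diagonal, and no quadrilateral is mapped
into a projective line. Regularity of nets is a standing assumption in
\cite{BCHPR}. We write it into the definitions.

\begin{definition}[\K\ net, \KM\ pair]
  A \emph{\K\ net} $(s,\eta)$ is a regular net with a closed $1$-form
  such that $0\neq\eta_{ji}\in s_j\wedge s_i$ on all edges.

  \K\ nets $(s^\pm,\eta^\pm)$ are a \emph{\KM\ pair} if they are the
  layers of a \K\ net on $\{0,1\}\times\dom$. Calling the values of its
  $1$-form on vertical edges $\tau$, this means that $s^+\sqcup s^-$ is
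  regular and
  \begin{equation}\label{eq:KM}
    \eta^-=\eta^++\d\tau
  \end{equation}
  for a nowhere zero section $\tau$ of $s^+\wedge s^-$.
\end{definition}

\begin{definition}[Moutard pair]
  A lift $\mu$ of a regular net is \emph{Moutard} if
  $(\mu_k-\mu_i)\wedge(\mu_\ell-\mu_j)=0$ on all quadrilaterals or,
  equivalently, if the $1$-form $\mu_j\wedge\mu_i$ is closed.

  We call $\mu^\pm:\dom\to V$ a \emph{Moutard pair} if
  $\mu^+\sqcup\mu^-$ is a Moutard lift of a regular net. On vertical
  quadrilaterals, the equation reads
  $(\mu^+_j-\mu^-_i)\wedge(\mu^+_i-\mu^-_j)=0$.
\end{definition}

\begin{definition}[\K\ dual pair]
  Lifts $\sigma^\pm:\dom\to V$ of two regular nets are \emph{\K\ dual}
  if $\d\sigma^+_{ji}$ and $\d\sigma^-_{ji}$ are parallel on all edges
  and $A(\sigma^+,\sigma^-)=0$.
\end{definition}

\subsection{Line congruences}

A \emph{line congruence} $f$ assigns a $2$-plane $f_i\leq V$ to each
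vertex so that adjacent planes meet non-trivially. Put
$f_{ij}=f_i+f_j$ and $s_{ij}=f_i\cap f_j$. We say that $f$ is
\emph{regular} if each $s_{ij}$ is $1$-dimensional and, on each
quadrilateral,
\begin{equation*}
  W:=s_{ij}+s_{jk}+s_{k\ell}+s_{\ell i}
\end{equation*}
is $4$-dimensional. In that case $f_i=s_{\ell i}\oplus s_{ij}$, and
likewise at the other vertices, so that
\begin{equation}\label{eq:reg}
  W=f_i\oplus f_k,\qquad f_{ij}\cap f_{jk}=f_j,\qquad
  f_{ij}\cap f_k=s_{jk}.
\end{equation}

Call a net $s<f$ \emph{transverse} if $s_i\neq s_{ij}$ whenever $i,j$
are adjacent. A transverse net is regular: $s_i$ lies in neither $f_j$
nor $f_k$, and $s_k$ does not lie in $f_{ij}\geq s_i+s_j$.

\begin{definition}[Applicability]
  A regular line congruence $f$ is \emph{applicable}, with $1$-form
  $\eta$, if $\eta$ is closed and, on all edges,
  \begin{equation}\label{eq:app}
    \eta_{ji}\in\Wedge^2f_{ij},\qquad \eta_{ji}\wedge s_{ij}\neq\{0\}.
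  \end{equation}
\end{definition}

Since $(\Wedge^2f_i+\Wedge^2f_j)\wedge s_{ij}=\{0\}$, the conditions
\eqref{eq:app} on an edge are unaffected when we add $\d\tau$ to
$\eta$, for $\tau$ a section of $\Wedge^2f$. The set of all such
$\eta+\d\tau$ is the \emph{gauge class} $[\eta]$.

\section{\K\ dual sections via a linear system}
\label{sec:linear}

In this section, $(f,\eta)$ is applicable.

\subsection{The linear system}

For a vector space $U$, we contract $\omega\in\Wedge^2U$ with
$\alpha\in U^*$ by the rule
\begin{equation*}
  (a\wedge b)\alpha=\alpha(b)a-\alpha(a)b,
\end{equation*}
so that $\alpha(\omega\alpha)=0$. If $\alpha(b)=1$, then splitting
$U=\ker\alpha\oplus\spn{b}$ gives
\begin{equation}\label{eq:split}
  \omega\in(\omega\alpha)\wedge b+\Wedge^2\ker\alpha.
\end{equation}

\begin{definition}[Solution]
  A section $(v,\alpha)$ of the rank $4$ bundle $E:=f\oplus f^*$ is a
  \emph{solution} if, on each edge, $\alpha_i$ and $\alpha_j$ have a
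  common extension $\alpha_{ij}\in f_{ij}^*$, necessarily unique, and
  \begin{equation}\label{eq:system}
    v_j-v_i=\eta_{ji}\alpha_{ij}.
  \end{equation}
\end{definition}

These conditions are linear and do not depend on the orientation of the
edge. Let $S$ be the vector space of solutions.

\begin{proposition}\label{th:solve}
  Evaluation at any vertex is an isomorphism $S\cong E_i$.
\end{proposition}
\begin{proof}
  We show that the solutions are the parallel sections of a flat
  connection.

  \emph{On an edge.} Take $\nu\in f_{ij}^*$ with kernel $f_i$, and
  $b\in f_j$ with $\nu(b)=1$. Then $\eta_{ji}\nu\notin f_j$, for
  otherwise \eqref{eq:split} would put $\eta_{ji}$ in
  $\Wedge^2f_j+\Wedge^2f_i$, contrary to \eqref{eq:app}. Now let
  $(v_i,\alpha_i)\in E_i$. The extensions of $\alpha_i$ to $f_{ij}$
  form an affine line in the direction $\nu$, and $f_j$ is a hyperplane
  in $f_{ij}$. So exactly one extension $\alpha_{ij}$ has
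  $v_i+\eta_{ji}\alpha_{ij}\in f_j$, and this determines
  $(v_j,\alpha_j)$. We obtain linear maps $\Gamma_{ji}:E_i\to E_j$,
  with $\Gamma_{ij}=\Gamma_{ji}^{-1}$ by symmetry.

  \emph{On a quadrilateral.} Let $\alpha\in W^*$. Since $\eta$ is
  closed and $W=f_i\oplus f_k$, there are unique $v_i\in f_i$ and
  $v_k\in f_k$ with
  \begin{equation*}
    v_k-v_i=(\eta_{kj}+\eta_{ji})\alpha
    =(\eta_{k\ell}+\eta_{\ell i})\alpha.
  \end{equation*}
  By \eqref{eq:reg},
  \begin{equation*}
    v_j:=v_i+\eta_{ji}\alpha=v_k-\eta_{kj}\alpha
    \in f_{ij}\cap f_{jk}=f_j,
  \end{equation*}
  and we get $v_\ell\in f_\ell$ in the same way. Together with the
  restrictions of $\alpha$, these vectors form a solution on the
  quadrilateral. It depends linearly and injectively on $\alpha$, so we
  have a $4$-dimensional space of parallel sections of a rank $4$
  bundle. Their values fill $E_i$, whence
  $\Gamma_{kj}\Gamma_{ji}=\Gamma_{k\ell}\Gamma_{\ell i}$.
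\end{proof}

\subsection{Null solutions}

Applying $\alpha_{ij}$ to \eqref{eq:system} gives
$\alpha_j(v_j)=\alpha_i(v_i)$. Thus $Q(v,\alpha):=\alpha(v)$ is
constant on $\dom$ and defines a quadratic form on $S$. By
Proposition~\ref{th:solve}, $Q=x_0x_3-x_1x_2$ in suitable coordinates.
Its null cone contains the curve $t\mapsto(1,t,t^2,t^3)$, which meets
each hyperplane at most three times. We can therefore find a null
solution outside any countable family of proper subspaces of $S$.

\begin{proposition}\label{th:dual}
  The congruence $f$ is spanned by \K\ dual sections $\sigma^\pm$ with
  $\d\sigma^-\curlywedge\sigma^+\in[\eta]$.
\end{proposition}
\begin{proof}
  Choose a null solution $(v,\alpha)$ such that $\alpha$ vanishes on no
  $s_{ij}$. Then choose a null solution $(w,\beta)$ such that $\beta$
  vanishes on no $s_{ij}$, no $\beta_i$ is a multiple of $\alpha_i$,
  and the constant $\alpha(w)+\beta(v)$, got by polarising $Q$, is
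  non-zero. Each choice excludes countably many subspaces of $S$. These
  are proper by Proposition~\ref{th:solve} and the non-degeneracy of
  $Q$. Scale $(w,\beta)$ so that $\alpha(w)+\beta(v)=1$.

  Let $\sigma^+,\sigma^-$ be the frame of $f$ dual to $\alpha,\beta$:
  \begin{equation*}
    \alpha(\sigma^+)=\beta(\sigma^-)=1,\qquad
    \alpha(\sigma^-)=\beta(\sigma^+)=0.
  \end{equation*}
  The nets $\spn{\sigma^+}=\ker\beta$ and $\spn{\sigma^-}=\ker\alpha$
  are transverse and so regular. Both solutions are null, so with
  $h:=\alpha(w)$ we have
  \begin{equation*}
    w=h\sigma^+,\qquad v=(1-h)\sigma^-.
  \end{equation*}
  Put $\tau=h\,\sigma^-\wedge\sigma^+$ and $\eta^+=\eta+\d\tau$. Then
  $v+\tau\alpha=\sigma^-$ and $w+\tau\beta=0$, so that
  \eqref{eq:system} becomes
  \begin{equation*}
    \eta^+_{ji}\alpha_{ij}=\d\sigma^-_{ji},\qquad
    \eta^+_{ji}\beta_{ij}=0.
  \end{equation*}
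  Now $\sigma^+_i,\sigma^+_j$ is a basis of $\ker\beta_{ij}$, so the
  second equation and \eqref{eq:split} give
  $\eta^+_{ji}=\lambda_{ij}\,\sigma^+_j\wedge\sigma^+_i$, for some
  $\lambda_{ij}\in\R$. The first equation then reads
  \begin{equation}\label{eq:parallel}
    \d\sigma^-_{ji}=\lambda_{ij}\d\sigma^+_{ji}.
  \end{equation}
  Hence $\sigma^\pm$ have parallel edges and, by \eqref{eq:leibniz},
  $\eta^+=\d\sigma^-\curlywedge\sigma^+$. As $\eta^+$ is closed,
  $A(\sigma^+,\sigma^-)=0$.
\end{proof}

\begin{remark}
  We shall not need it, but here is the link with the two bundles of
  \cite{BCHPR}. The null $2$-planes in $E_i$ come in two families,
  parametrised by $\P(f_i)$ and $\P(\Wedge^2f_i\oplus\R)$, and these
  are the two kinds of fibre used there. The maps $\Gamma_{ji}$
  exchange the families, which accounts for the colouring.
\end{remark}

\section{\KM\ pairs and applicability}
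\label{sec:KM}

\subsection{From \K\ dual sections back to applicability}

The $1$-forms in the next lemma are those of \cite[\S3.2.3]{BCHPR}.

\begin{lemma}\label{th:dualKM}
  Let \K\ dual sections $\sigma^\pm$ span a regular line congruence
  $f$. Then $s^\pm=\spn{\sigma^\pm}$, with
  $\eta^\pm=\d\sigma^\mp\curlywedge\sigma^\pm$, are a \KM\ pair.
\end{lemma}
\begin{proof}
  Since $s^\pm$ are regular, $\d\sigma^\pm$ never vanish and
  \eqref{eq:parallel} holds with $\lambda_{ij}\neq0$. Thus
  $\eta^\pm_{ji}=\lambda_{ij}^{\pm1}\sigma^\pm_j\wedge\sigma^\pm_i$ is
  a non-zero element of $s^\pm_j\wedge s^\pm_i$. Both $1$-forms are
  closed because $A(\sigma^+,\sigma^-)=0$, and \eqref{eq:leibniz} gives
  \eqref{eq:KM} with $\tau=\sigma^+\wedge\sigma^-$.

  It remains to check regularity on vertical quadrilaterals. By
  \eqref{eq:parallel}, $s_{ij}$ is spanned by
  $\sigma^-_i-\lambda_{ij}\sigma^+_i=\sigma^-_j-\lambda_{ij}\sigma^+_j$
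  and so is none of $s^\pm_i,s^\pm_j$. These four points are therefore
  distinct, and they span the $3$-dimensional space $f_{ij}$.
\end{proof}

\begin{lemma}\label{th:KMapp}
  Let $(s^\pm,\eta^\pm)$ be a \KM\ pair. Then $f=s^+\oplus s^-$ is a
  line congruence. If $f$ is regular, it is applicable with gauge class
  $[\eta^+]=[\eta^-]$.
\end{lemma}
\begin{proof}
  If $s^\pm_i,s^\pm_j$ were linearly independent, then so would be
  $\eta^+_{ji},\eta^-_{ji},\tau_i,\tau_j$, contradicting \eqref{eq:KM}.
  Hence $f_i$ meets $f_j$.

  Now let $f$ be regular. At most one of the four distinct points
  $s^\pm_i,s^\pm_j$ is $s_{ij}$. So, for at least one sign,
  $s^\pm_i+s^\pm_j+s_{ij}=f_{ij}$ and $\eta^\pm_{ji}$ satisfies
  \eqref{eq:app}. By \eqref{eq:KM}, so does $\eta^\mp_{ji}$.
\end{proof}

\subsection{Moutard lifts}

That \K\ nets have Moutard lifts is due to Bobenko--Suris
\cite[Theorem~2.32]{BS}. We need the version in
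\cite[Theorem~3.6]{BCHPR}, whose proof we shorten a little.

\begin{lemma}\label{th:moutard}
  A \K\ net $(s,\eta)$ on $\dom$ or $\{0,1\}\times\dom$ has a lift
  $\mu$ with $\eta_{ji}=\mu_j\wedge\mu_i$. Consequently, a regular net
  is \K\ if and only if it has a Moutard lift.
\end{lemma}
\begin{proof}
  The equation $\eta_{ji}=\mu_j\wedge\mu_i$ defines a connection on the
  non-zero vectors of $s$, and we must see that it is flat. Suppose
  that $\mu_i$ is carried to $\mu_k$ by way of $\mu_j$, and to $c\mu_k$
  by way of $\mu_\ell$. Since $\eta$ is closed,
  \begin{equation*}
    (\mu_k-\mu_i)\wedge\mu_j=(c\mu_k-\mu_i)\wedge\mu_\ell.
  \end{equation*}
  Multiplying by $\mu_k$ and, separately, by $\mu_i$ gives
  \begin{equation*}
    \mu_i\wedge\mu_k\wedge\mu_\ell=\mu_i\wedge\mu_k\wedge\mu_j
    =c\,\mu_i\wedge\mu_k\wedge\mu_\ell.
  \end{equation*}
  The common value is non-zero, as $s_i\neq s_k$ and the quadrilateral
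  is not collinear. Thus $c=1$. The last assertion follows because a
  lift is Moutard exactly when $\mu_j\wedge\mu_i$ is closed.
\end{proof}

\subsection{The characterisation}

We can now assemble \cite[Theorems~3.23 and~3.27]{BCHPR}.

\begin{theorem}\label{th:main}
  For a regular line congruence $f$ in $\P(V)$ on a simply connected
  $\dom\subset\Z^N$, these conditions are equivalent:
  \begin{enumerate}
  \item $f$ is applicable;
  \item a \K\ dual pair of sections spans $f$;
  \item a \KM\ pair of \K\ nets $(s^\pm,\eta^\pm)$ spans $f$;
  \item a Moutard pair of sections spans $f$.
  \end{enumerate}
  Given the $1$-form $\eta$ in \textup{(1)}, the pair in \textup{(3)}
  can be chosen with $[\eta^+]=[\eta^-]=[\eta]$. Conversely, any \KM\
  pair spans a line congruence which, when regular, is applicable with
  gauge class $[\eta^+]=[\eta^-]$.
\end{theorem}
\begin{proof}
  Proposition~\ref{th:dual}, Lemma~\ref{th:dualKM} and
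  Lemma~\ref{th:KMapp} give
  $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(1)$ along with the last
  two assertions. Lemma~\ref{th:moutard}, applied to $s^+\sqcup s^-$,
  gives $(3)\Leftrightarrow(4)$.
\end{proof}

\section{\texorpdfstring{$\Omega$}{Omega}-nets}
\label{sec:omega}

Take $V=\R^{4,2}$, whose null lines form the Lie quadric of oriented
spheres. A \emph{Legendre map} is a line congruence of null $2$-planes.
It is an \emph{$\Omega$-net} when \K\ dual sections span it
\cite[Definition~3.1]{BHR}. In the language of \cite[\S4]{BCHPR}, a \K\
net in the quadric is an \emph{isothermic sphere congruence}, and a
\KM\ pair of these with $s^+\perp s^-$ is an \emph{isotropic Darboux
pair}.

Any two nets in a Legendre map lie in the quadric and are pointwise
orthogonal. So Theorem~\ref{th:main} contains
\cite[Theorem~6.2]{BCHPR}:

\begin{corollary}
  A regular Legendre map is an $\Omega$-net if and only if it is
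  applicable, and this happens if and only if an isotropic Darboux pair
  of isothermic sphere congruences spans it.
\end{corollary}

\begin{remark}
  For the transformation theory, \cite[\S4]{BCHPR} assumes in addition
  that isothermic nets have non-isotropic diagonals. This is a
  condition on $[\eta]$ alone, so it does not constrain the choices in
  Proposition~\ref{th:dual}. Indeed, let $(s,\eta)$ be a \K\ net in $f$
  with $\eta_{ji}=\mu_j\wedge\mu_i$. The Moutard equation makes
  $(\mu_i,\mu_k)$ a non-zero multiple of
  $(\mu_i,\mu_\ell)-(\mu_i,\mu_j)$. Moreover, $[\eta]$ determines the
  image of $\mu_j\otimes\mu_i$ in $(f_j/s_{ij})\otimes(f_i/s_{ij})$,
  and hence determines $(\mu_i,\mu_j)$, because $s_{ij}\perp f_{ij}$.
\end{remark}

\end{document}
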